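\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\p}{\partial}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Counterexamples to the Behrend--Fantechi conjectures on Lagrangian intersections.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We construct Lagrangians with projective intersection whose virtual de Rham
cohomology differs both from the global Ext groups and from the cohomology of
vanishing cycles. The conjectured local comparison with vanishing cycles is proved
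for Lagrangians of dimension at most two. It fails in all higher dimensions, and on
Hilbert schemes of at least four points on a threefold no change of the
differential along the singular locus can restore it.
\end{abstract}

\section*{Introduction.}

Let $L$ and $M$ be Lagrangian submanifolds of a holomorphic symplectic manifold $S$
of dimension $2n$, and let $X = L\cap M$ be their intersection, which may be
singular and non-reduced. Locally one can take $S = T^*U$, with $L$ the zero section
and $M$ the graph of $df$ for a function $f$ on $U$. Then $X$ is the critical scheme
of $f$, and the Koszul resolution of $\OO_L$ gives
$$
\E^p := \mathcal{E}xt^p_{\OO_S}(\OO_L,\OO_M) = \mathcal{H}^p(\Omega^\bullet_U, df\wedge).
$$
The de Rham differential anticommutes with $df\wedge$, so it descends to
$d:\E^p\to\E^{p+1}$. The resulting complex $\E=\E_f$ is the \textit{virtual de Rham
complex} of Behrend and Fantechi \cite{BF}. For $L=M$ it is the de Rham complex of $L$.
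Gluing these complexes in general requires replacing $\OO_L$, $\OO_M$ by square roots of the
canonical bundles, cf. Remark 6.15 in \cite{BBDJS}. This will not affect us, since
our global examples lie in a single cotangent bundle.

The de Rham complex has two basic properties, and each has a conjectural virtual
version. The first is the Poincar\'e lemma. Here the constant sheaf should be replaced by the
complex $\Phi=\Phi_f$ of vanishing cycles, which we normalize by
$\mathcal{H}^p(\Phi)_x=\widetilde H^{p-1}(F_x,\C)$, where $F_x$ is the Milnor fiber.
Thus $\Phi[n]$ is the perverse sheaf used in cohomological Donaldson--Thomas theory.

\medskip
\noindent
\textbf{(A)} \textit{Locally on $X$, the complexes $\E$ and $\Phi$ are quasi-isomorphic.}

\medskip
\noindent
The second is the Hodge decomposition. It needs compactness and a condition of
K\"ahler type, for which we take projectivity.

\medskip
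\noindent
\textbf{(B)} \textit{If $X$ is projective, then $\HH^p(X,\E)\simeq \Ext^p_S(\OO_L,\OO_M)$.}

\medskip
\noindent
These expectations go back to Section 5 of \cite{BF}, and the first one also to
Kapranov \cite{Ka}. A recent discussion is in Section 4.3 of \cite{M2}. We settle both.

\begin{theorem}\label{main}
\begin{enumerate}
\item For every $m\geq 1$ there are smooth Lagrangian subvarieties $L$, $M$ of a
symplectic variety $S$ of dimension $10$, with projective intersection $X$, such that
$$
\dim \Ext^4_S(\OO_L,\OO_M)=\dim \HH^4(X,\Phi)=1,\qquad \dim\HH^4(X,\E)\geq 8m^3 .
$$
There are also examples with $L$ and $M$ projective, in which these numbers are
doubled. In particular (B) is false.
\item Statement (A) is true for $n\leq 2$ and false for every $n\geq 3$.
\item Let $X$ be the critical scheme of the $3\times 3$ determinant or of the
$6\times 6$ Pfaffian, or the Hilbert scheme of $N\geq 4$ points on a smooth
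threefold. Let $\F$ be a bounded complex of coherent sheaves on $X$ with
$\C$-linear differentials, which restricts on the smooth locus to a shifted de Rham
complex of a rank one local system. Then $\F$ is not a perverse sheaf.
\end{enumerate}
\end{theorem}

By the first part, virtual de Rham cohomology and the cohomology of vanishing cycles
are different categorifications of the intersection number. By the third, (A) fails
for reduced intersections with one singular point, and it continues to fail however
the sheaves $\E^p$ and the differential are modified at that point.

Section 1 collects the elementary properties of $\E$. In Section 2 we find a direct
summand of $\E$ supported at a point, for the universal binary quadratic form. In
Section 3 we place many such points on a projective critical scheme and prove the
first part of the theorem. Section 4 proves the third part, and Section 5 treats
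functions of two variables. Section 6 lists some consequences and questions.

\bigskip
\noindent
The relation of $\E$ to deformation quantization was explained by Baranovsky and
Ginzburg \cite{BG}. The sheaves $\Phi$ were glued in \cite{BBDJS} and \cite{Bu}. For smooth
intersections of compact K\"ahler Lagrangians the expected comparisons are due to
Mladenov \cite{M1}, \cite{M2}, and examples with $n=2$ were studied in \cite{GB}. For
arbitrary intersections the known comparison theorems concern a different object, the
complex $(\Omega^\bullet_U((h)), hd+df\wedge)$, which computes $\Phi((h))$ by
Sabbah and Saito \cite{SS} and Gunningham and Safronov \cite{GS}. The complex
$\E$ is the first page of its $h$-adic spectral sequence.

The failure of (A) for $n=3$ is implicit in the literature on singularities.
A computation of Barlet and Saito, Remark 3.5 in \cite{BS}, shows that a stalk of $\E$
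can have infinite dimensional cohomology; see also \cite{DSa} for the spectral
sequence of a homogeneous polynomial. We include a variant of that example in Section 1.
It is caused by a transversal singularity with moduli and does not address (B).
The examples in parts 1 and 3 have no such moduli. For $n=2$, the dimension count
at the end of Section 5 recovers a result of Barlet \cite{Ba}.

\bigskip
\noindent
\textbf{Notation.} Sheaves are taken in the analytic topology, and cohomology has
complex coefficients. We write $f_j$ for the partial derivatives of $f$ and
$J$ for the ideal that they generate. The skyscraper sheaf at $x$ is $\C_x$.

\section{The virtual de Rham complex.}

Choose coordinates on $U$. Contraction with the coordinate volume form identifies
$(n-i)$-forms with $i$-vector fields. Up to sign, $df\wedge$ becomes contraction with
$df$ and $d$ becomes the divergence. Thus $\E^n=\OO_U/J$ and
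$$
\E^{n-1}=\{\xi \in T_U : \xi(f)=0\}\big/\langle f_j\p_k-f_k\p_j\rangle .
$$
Sections of $\E^{n-2}$ are represented by skew matrices $(\pi^{jk})$ with
$\sum_j \pi^{jk}f_j=0$ for all $k$, and $d$ sends such a matrix to
$\pm\sum_{j,k}(\p_j\pi^{jk})\p_k$. As for any Koszul complex, $J$ annihilates all $\E^p$.

\begin{lemma}\label{basic}
(i) If $z$ is a new variable, then $\E_{f+z^2}\simeq\E_f[-1]$.

(ii) Where the scheme $X$ is smooth of codimension $c$, the complex $\E[c]$ is the
de Rham complex of a rank one local system on $X$.
\end{lemma}

\begin{proof}
The map $\omega\mapsto dz\wedge\omega$ anticommutes with both differentials. It is
an isomorphism on Koszul cohomology, because the Koszul complex of $2z$ resolves
$\OO_U$. This proves (i).

For (ii), the Morse--Bott lemma writes $f$ locally as a constant plus
$z_1^2+\ldots+z_c^2$. By (i), $\E^c$ is a line bundle on $X$ and the wedge product
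gives isomorphisms $\Omega^p_X\otimes\E^c\to\E^{c+p}$. The Leibniz rule shows that
$d$ is induced by a flat connection on $\E^c$.
\end{proof}

\begin{lemma}\label{three}
For $f=x^4+y^4+tx^2y^2$ the space $\mathcal{H}^3(\E)_0$ is infinite dimensional.
\end{lemma}

\begin{proof}
This space is the quotient of $\C\{x,y,t\}$ by $J$ and by the divergences of
vector fields $\xi$ with $\xi(f)=0$. Give $x,y$ weight one and $t$ weight zero.
The weight zero part of $\xi$ also annihilates $f$, and it has the form
$$
(\alpha x+\beta y)\p_x+(\gamma x+\delta y)\p_y+w\p_t
$$
with coefficients in $\C\{t\}$. The coefficients of $x^4$, $y^4$ and $x^2y^2$ in $\xi(f)$ give
$\alpha=\delta=w=0$. So the divergence of $\xi$ vanishes on $x=y=0$, and restriction
to this line maps $\mathcal{H}^3(\E)_0$ onto $\C\{t\}$.
\end{proof}

\noindent
Together with Lemma \ref{basic}(i), this disproves (A) for every $n\geq 3$. It also
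shows that $\E$ need not be constructible, contrary to what is usually stated
(e.g. in Remark 4.3.2 of \cite{M2}).

\section{A skyscraper summand.}

In this section $U=\C^5$ has coordinates $a,b,c,x,y$ and
$$
f=ax^2+bxy+cy^2 .
$$
The partial derivatives are
$$
f_a=x^2,\quad f_b=xy,\quad f_c=y^2,\quad f_x=2ax+by,\quad f_y=bx+2cy,
$$
so $X$ is a thickening of the subspace $x=y=0$. The group $GL(2)$ preserves $f$
and has three orbits on this subspace.

\begin{prop}\label{summand}
The complex of sheaves $\E_f$ has a direct summand $\C_0[-4]$.
\end{prop}

\begin{proof}
We first construct a morphism $\C_0[-4]\to\E$. The vector fields
$$
\sigma_1=y\p_a-x\p_b,\qquad \sigma_2=y\p_b-x\p_c
$$
annihilate $f$ and so define sections of $\E^4$. We have
\begin{gather*}
f_b\p_a-f_a\p_b=x\sigma_1,\qquad f_c\p_b-f_b\p_c=y\sigma_2,\\
f_c\p_a-f_a\p_c=y\sigma_1+x\sigma_2 .
\end{gather*}
Hence $x\sigma_1=y\sigma_2=0$ in $\E^4$, and we can put $\xi=y\sigma_1=-x\sigma_2\in\E^4$.
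It follows that $x\xi=y\xi=0$. Since $J$ annihilates $\E^4$, we also get
$$
b\xi=f_x\sigma_1=0,\qquad 2c\xi=f_y\sigma_1=0,\qquad 2a\xi=-f_x\sigma_2=0 .
$$
Thus $\xi$ is supported at the origin. Its representative $y^2\p_a-xy\p_b$ has zero
divergence, so $d\xi=0$ and $\xi$ defines the required morphism.

A morphism $\E\to\C_0[-4]$ is a linear function on the stalk $\E^4_0$ which vanishes on
$d\E^3_0$. For a germ of a vector field $\eta$, let $\lambda(\eta)$ be the Taylor
coefficient of the monomial $xy$ in the $\p_b$-component of $\eta$. If $\eta$ is a
combination of the fields $f_j\p_k-f_k\p_j$, that component lies in the ideal
$$
(f_a,f_c,f_x,f_y)\subset(x^2,y^2,a,b,c).
$$
So $\lambda$ descends to $\E^4_0$, and $\lambda(\xi)=-1$.

Let $(\pi^{jk})$ represent an element of $\E^3_0$. One of its defining relations is
$$
\pi^{ab}x^2+\pi^{cb}y^2+\pi^{xb}(2ax+by)+\pi^{yb}(bx+2cy)=0 .
$$
Denote by $\alpha,\gamma,\mu,\nu$ the coefficients of $axy$ in $\pi^{ab}$, of $cxy$
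in $\pi^{cb}$, of $x^2y$ in $\pi^{xb}$ and of $xy^2$ in $\pi^{yb}$, respectively. The coefficients
of $ax^3y$ and $cxy^3$ in the relation give
$$
\alpha+2\mu=0,\qquad \gamma+2\nu=0 .
$$
The coefficient of $xy$ in
$\p_a\pi^{ab}+\p_c\pi^{cb}+\p_x\pi^{xb}+\p_y\pi^{yb}$ is
$\alpha+\gamma+2\mu+2\nu$, which is therefore zero. So $\lambda$ vanishes on
$d\E^3_0$, and $-\lambda$ is a left inverse of the morphism defined by $\xi$.
\end{proof}

\noindent
\textbf{Remark.} Since $\C_0[1]$ is not perverse, neither is $\E_f[5]$. Note also that
a morphism from or to a skyscraper sheaf is determined near its support. Hence the
summand persists in any complex which is isomorphic to $\E_f$ near one point.

\section{Projective intersections.}

Fix $m\geq 1$ and let $U$ be the total space of $E=\OO(-m)^{\oplus 2}$ over $\PP^3$.
Three forms $a,b,c$ of degree $2m$ on $\PP^3$ define a regular function
$$
f=ax^2+bxy+cy^2:U\to\C,
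$$
where $x,y$ are the fiber coordinates. The same expression is a section $q$ of
$\OO(2,2m)$ on $P=\PP^1\times\PP^3$. By Bertini's theorem we can choose $a,b,c$ so that
$Y=\{q=0\}\subset P$ is smooth and the surfaces $a=0$, $b=0$, $c=0$ meet
transversally in a set $\Sigma$ of $8m^3$ points.

A critical point of $f$ outside the zero section would give a singular point of $Y$.
Therefore the critical scheme $X$ is supported on the zero section, and is projective.
Let $L,M\subset S=T^*U$ be the zero section and the graph of $df$. The bundle $K_U$ is
the pullback of $\OO(2m-4)$. So $K_L$ and $K_M$ have square roots which are restrictions of
one line bundle on $S$, and twisting by them changes neither the Ext sheaves nor the Ext groups.

\medskip
We will use a fiberwise compactification. Let $C$ be a smooth curve, $\mathcal N$ a line
bundle on $C$, and $\tau$ a section of $\mathcal N^{2}$ with simple zeros. In the bundle of lines
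in $E\oplus \mathcal N^{-1}$ over $\PP^3\times C$, with fiber coordinates $[v:w]$, define
$$
\overline U_C=\{f(v)=\tau w^2\},\qquad \pi:\overline U_C\to C .
$$

\begin{lemma}\label{compact}
The variety $\overline U_C$ is smooth and $\pi$ is projective. The critical scheme of $\pi$
consists of one copy of $X$ over each zero of $\tau$. If $z$ is a local coordinate
centered at such a zero, then near that copy $(\overline U_C,z\circ\pi)$ is
isomorphic to $(U,f)$.
\end{lemma}

\begin{proof}
Projectivity is clear. Along $w=0$ the fibers of $\pi$ are smooth because $Y$ is
smooth. Where $w\neq 0$ the equation reads $f(v)=\tau$, and for $\tau\neq0$ this fiber is
smooth because $0$ is the only critical value of $f$. Near a zero of $\tau$ we can
trivialize $\mathcal N$ so that $\tau=z$, since a unit has a local square root.
The chart $w\neq 0$ is then the graph of $f$.
\end{proof}

\begin{prop}\label{betti}
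We have $\dim\Ext^4_S(\OO_L,\OO_M)=\dim\HH^4(X,\Phi)=1$.
\end{prop}

\begin{proof}
Take $C=\mathbb{A}^1$ and $\tau=z$, and write $\overline U=\overline U_C$. Then $U$ is the
complement of the divisor $D=\{w=0\}\simeq Y\times\mathbb{A}^1$, and $\pi$ extends $f$ without new
critical points. The Koszul resolution gives
$$
\Ext^p_S(\OO_L,\OO_M)=\HH^p(U,(\Omega^\bullet,df\wedge))
=\HH^p(\overline U,(\Omega^\bullet,d\pi\wedge)).
$$
The algebraic and analytic groups agree, since the cohomology sheaves have projective support.
We now use the theorem of Barannikov and Kontsevich, proved in \cite{Sa}: for a
projective morphism $\pi$ from a smooth variety to $\mathbb{A}^1$, the dimension of
$\HH^p(\Omega^\bullet,d\pi\wedge)$ is the sum over the critical values $t$ of the
dimensions of $\HH^p(\pi^{-1}(t),\Phi_{\pi-t})$. This gives the first equality.

Put $F=f^{-1}(1)$. Since $\pi$ is proper and $0$ is its only critical value,
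$$
\HH^p(X,\Phi)=H^p(\overline U,\pi^{-1}(1))=H^p(U,F).
$$
The second equality follows from the Gysin sequence for $D$, because
the pair $(Y\times\mathbb{A}^1,Y\times\{1\})$ has no cohomology.

Let $\rho:W\to P$ be the double cover branched along $Y$. The complement of the zero
section in $U$ is the $\C^*$-bundle of $\OO(-1,-m)$ over $P$, and this identifies $F$ with $W\setminus Y$.
The anti-invariant part of $H^3(W)$ is a summand of $H^3_c(F)$, which is zero because $F$ is a smooth
affine fourfold. The invariant part is $H^3(P)=0$. So there is a Gysin sequence
$$
0\to H^3(F)\to H^2(Y)\to H^4(W)\to H^4(F).
$$
By the Lefschetz theorem $H^2(Y)=H^2(P)$. The middle map is then the composition of
multiplication by $c_1(\OO(1,m))$, which is an isomorphism $H^2(P)\to H^4(P)$, with the
injection $\rho^*$. Hence $H^3(F)=0$ and $H^4(P)$ restricts to zero on $F$. The map
$H^4(U)=H^4(\PP^3)\to H^4(F)$ factors through $H^4(P)$, so it is zero too. Therefore
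$H^4(U,F)\simeq H^4(\PP^3)=\C$.
\end{proof}

\noindent
\textit{Proof of Theorem \ref{main}, part 1.} Near a point of $\Sigma$, trivialize
$\OO(-m)$. Then $a,b,c$ are coordinates on $\PP^3$, and $f$ is the function of
Section 2. By Proposition \ref{summand} and the remark after it,
$\bigoplus_{s\in\Sigma}\C_s[-4]$ is a direct summand of $\E$. Thus
$\dim\HH^4(X,\E)\geq 8m^3$. The other two dimensions are given by Proposition \ref{betti}.

To get projective Lagrangians, let $C$ be an elliptic curve with invariant form $dz$,
and let $\mathcal N$ have degree one. In $T^*\overline U_C$ take the zero section and the graph
of the closed form $\pi^*dz$. By Lemma \ref{compact} their intersection consists of two
copies of $X$, and near each copy we recover the previous example. All three groups depend
only on a neighborhood of the intersection, so their dimensions are doubled. $\square$

\section{Cones and Hilbert schemes.}

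The next obstruction requires no knowledge of the sheaves $\E^p$ at singular points.
It comes from the fact that coherent sheaves have no higher cohomology on a Stein space.

Let $G$ be a smooth connected projective variety in a projective space. Denote by $Z$ its affine cone and
put $r=\dim Z$. We assume that $Z\setminus 0$ is simply connected and that for some
$i$ with $2\leq i\leq r-2$,
\begin{equation}\label{hyp}
b_i(G)>b_{i-2}(G),\qquad H^0(G,\Omega^i_G)=H^0(G,\Omega_G^{i-1})=0 .
\end{equation}

\begin{prop}\label{nogo}
Let $\F$ be a bounded complex of coherent sheaves with $\C$-linear differentials
on a neighborhood of the origin in $Z\times\C^k$. Suppose that outside
$0\times\C^k$ it is isomorphic, as a complex, to a shifted de Rham complex of a rank
one local system. Then $\F$ is not a perverse sheaf.
\end{prop}

\begin{proof}
Suppose that $\F$ is perverse. Choose a Stein neighborhood $B=B_1\times B_2$ of the origin, where
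$B_1$ is the intersection of $Z$ with a ball and $B_2\subset \C^k$ is a ball. Put
$T=0\times B_2$ and $B^\circ=B\setminus T$. As $B^\circ$ is simply connected, the local system is
trivial. Perversity fixes the shift, so $\F|_{B^\circ}=\Omega^\bullet_{B^\circ}[r+k]$.

The cosupport condition gives $\HH^j_T(B,\F)=0$ for $j<-k$. Since $i\leq r-2$, this
applies to $j=i-r-k+1$, and the restriction map
$$
\HH^{i-r-k}(B,\F)\to\HH^{i-r-k}(B^\circ,\F)=H^i(B^\circ)
$$
is surjective. By Cartan's Theorem B its source is computed by the complex of global
sections of $\F$. Hence every class in $H^i(B^\circ)=H^i(B_1\setminus 0)$ is represented
by a closed holomorphic $i$-form $\omega$ on $B_1\setminus 0$.

Averaging over the circle of scalars does not change the class, so we may take
$\omega$ invariant. Its contraction with the Euler vector field is then the pullback of
a holomorphic $(i-1)$-form on $G$, and vanishes by (\ref{hyp}). So $\omega$ is itself
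pulled back from $G$, and vanishes as well. We conclude that $H^i(B_1\setminus 0)=0$. But by the
Gysin sequence this group contains the cokernel of a map $H^{i-2}(G)\to H^i(G)$, which is
nonzero by (\ref{hyp}).
\end{proof}

\noindent
\textit{Proof of Theorem \ref{main}, part 3.} The critical scheme of the
$3\times3$ determinant is defined by the $2\times 2$ minors. It is the cone over the Segre
variety $\PP^2\times\PP^2$, for which $r=5$ and $b_2=2>b_0$. The critical scheme of the
$6\times 6$ Pfaffian is defined by the Pl\"ucker quadrics. It is the cone over
$Gr(2,6)$, for which $r=9$ and $b_4=2>b_2$. Neither variety has holomorphic forms of positive
degree. Both punctured cones are simply connected, since the bases are simply
connected and the hyperplane classes are primitive. So Proposition \ref{nogo} applies.

Near the point given by the square of a maximal ideal, $\Hilb^4(\C^3)$ is isomorphic to the product of
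$\C^3$ and the cone over $Gr(2,6)$, see \cite{Kz} and \cite{DSz}. Adding $N-4$
distinct points elsewhere on the threefold, we obtain a point of $\Hilb^N$ at which
Proposition \ref{nogo} applies with $k=3N-9$. $\square$

\section{Functions of two variables.}

It remains to prove (A) for $n\leq 2$. For constant $f$ it is the Poincar\'e lemma. At an
isolated critical point both complexes reduce to a vector space in degree $n$, whose
dimension is the Milnor number. So let $n=2$, let $f(0)=0$, and assume that the
critical point $0$ is not isolated. Factor $f$ into distinct irreducible germs and put
$$
f=\prod g_i^{m_i},\qquad g=\prod g_i^{m_i-1},\qquad e=\gcd(m_i),\qquad
f^{1/e}=\prod g_i^{m_i/e}.
$$
We work in a small ball. The support of $X$ is the union of the branches
$C_i=\{g_i=0\}$ with $m_i\geq2$. Its complement $X^\circ$ to the origin is a union of punctured discs,
with coordinates $v_i$. We have $df=g\theta$, where the form $\theta$ has no zeros outside the origin.
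Hence
$$
\E^0=0,\qquad \E^1=(g^{-1}\OO/\OO)\,df,\qquad \E^2=\Omega^2/J\Omega^2,
$$
and $J\subset(g)$ with quotient of finite length.

Near a point of $C_i\setminus 0$ write $f=u^{m_i}$. There $\E[1]$ is the de Rham complex
of the local system $\LL$ with basis $d(u^j)$, $0<j<m_i$. Regard $u^j$ as a function on the
$m_i$ points of the transversal Milnor fiber, modulo constants. This identifies
$\LL$ with $\Phi[1]$ on $X^\circ$. We write $\LL=\bigoplus\LL_\alpha$, where $\alpha=j/m_i$.

A complex $K$ with $K|_{X^\circ}=\LL[-1]$ is determined up to isomorphism by its gluing map
$K_0\to R\Gamma(X^\circ,\LL)[-1]$. Over a field this map is determined by
$$
r^p_K:\mathcal{H}^p(K)_0\to H^{p-1}(X^\circ,\LL).
$$
The stalks of $\E$ and $\Phi$ have cohomology only in degrees 1 and 2. So the following
proposition completes the proof of Theorem \ref{main}. We denote the Milnor fiber at $0$ by $F$.

\begin{prop}\label{two}
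For both $K=\Phi$ and $K=\E$:
\begin{enumerate}
\item $r^1_K$ is injective, with image spanned by $d(f^{j/e})$ for $0<j<e$;
\item the image of $r^2_K$ is defined by the equations $\sum_i m_ix_{ij}=0$, $0<j<e$,
where $x_{ij}\,d(f^{j/e})\wedge dv_i/v_i$ is the component of a class in
$H^1(C_i\setminus0,\LL_{j/e})$;
\item $\dim\mathcal{H}^2(K)_0=b_1(F)$.
\end{enumerate}
\end{prop}

We need a lemma on formal germs. A hat denotes completion at the origin.

\begin{lemma}\label{closed}
If $\varphi\in g^{-1}\widehat\OO$ and $d\varphi\wedge df\in g\widehat\Omega^2$, then
modulo $\widehat\OO$ the germ $\varphi$ is a linear combination of $f^{-j/e}$, $0<j<e$.
\end{lemma}

\begin{proof}
Suppose $\varphi\notin\widehat\OO$. Let $\alpha\in(0,1)$ be the maximum over $i$ of the pole
order of $\varphi$ along $C_i$ divided by $m_i$, and fix a branch $C_i$ where it is attained.
Choose an integer $l>0$ with $l\alpha\in\mathbb{Z}$. Then $\chi=\varphi^lf^{l\alpha}$ lies in
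$\widehat\OO$ and does not vanish identically on $C_i$. The form
$$
d\chi\wedge df=l\chi\,\varphi^{-1}\,d\varphi\wedge df
$$
vanishes along $C_i$ to order at least $\alpha m_i+m_i-1\geq m_i$. So
$d\chi\wedge\theta=0$ on $C_i$. On $C_i\setminus0$ the form $\theta$ is a nonzero multiple of $dg_i$,
so $\chi$ is a nonzero constant on $C_i$. Hence $\chi$ is a unit.

It follows that the divisor of $\varphi$ is $-\alpha$ times that of $f$. Thus $\alpha=j/e$ for
some $j$, and $\varphi f^{\alpha}$ is a unit, with value $c$ at the origin. The germ
$\varphi-cf^{-\alpha}$ again satisfies the hypothesis, and its product with $f^\alpha$ is not a
unit. By what we have just shown, it is regular or has a smaller value of $\alpha$. We conclude by induction.
\end{proof}

\noindent
\textit{Proof of Proposition \ref{two}.} We start with $\Phi$, for which the third
statement is the definition. The surface $F$ has $e$ components, distinguished by the
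values of $f^{1/e}$. This gives the first statement. The boundary $\p F$ covers the
knot of the $i$-th branch with degree $m_i$. So $H^1(\p F)$ is the direct sum of
$H^1(X^\circ,\LL)$ and the first cohomology of the knots, and $r^2_\Phi$ is
restriction to $\p F$ followed by projection to the first summand. The image of
$H^1(F)$ in $H^1(\p F)$ consists of the classes $\gamma$ with
$$
\int_{\p F}f^{-j/e}\gamma=0,\qquad 0\leq j<e .
$$
The equation for $j=0$ involves only the second summand. The others involve only the first,
and they are the equations of the second statement.

\medskip
Now let $K=\E$. The sheaf $\E^1\simeq\OO/(g)$ has no sections supported at the origin, so
$r^1_\E$ is injective. Its image is given by Lemma \ref{closed}, since $f^{-j/e}df$ is a
nonzero multiple of $d(f^{1-j/e})$.

For the second statement let $R^p$ be the localization of $\E^p_0$ at the generic points of
the branches, that is, the space of germs of meromorphic sections of $\E^p$. The natural map
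$R^2\to H^1(X^\circ,\LL)$ vanishes on $dR^1$. It is surjective. Indeed,
$H^1(C_i\setminus0,\LL_\alpha)$ is zero unless $f^\alpha$ is single valued near
$C_i\setminus 0$. In that case it is spanned by $d(f^\alpha)\wedge dv_i/v_i$, which is
meromorphic because $f^\alpha$ is $g_i^{\alpha m_i}$ times a single valued root of a meromorphic unit. Hence
the cokernel of $r^2_\E$ is a quotient of
$$
Q=R^2/(\mathrm{im}\,\E^2_0+dR^1).
$$

For a meromorphic 2-form, let $\Res$ be the sum over $i$ of its iterated residues, taken first
along $C_i$ and then at the origin. We have $R^2/\mathrm{im}\,\E_0^2=H^1_{\mathfrak m}(\Omega^2_0/g\Omega^2_0)$,
where $\mathfrak m$ is the maximal ideal. By
local duality on the plane curve $g=0$, every linear function on this space has the form
$\omega\mapsto\Res(\varphi\omega)$ for a unique $\varphi\in g^{-1}\widehat\OO/\widehat\OO$.
Since $\Res$ vanishes on exact forms, for $\psi\,df\in R^1$ we have
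$$
\Res(\varphi\,d\psi\wedge df)=-\Res(\psi\,d\varphi\wedge df).
$$
By the same duality, the right side vanishes for all $\psi$ exactly when
$d\varphi\wedge df\in g\widehat\Omega^2$. Lemma \ref{closed} now shows that $Q^*$ is spanned
by the functions $\Res(f^{-j/e}\,\cdot\,)$ for $0<j<e$. These are integrals over tori around the
knots, so they factor through $H^1(X^\circ,\LL)$, and their common kernel there is the image of
$r^2_\E$. The residue of $f^{-j/e}d(f^\alpha)$ along $C_i$ is $m_ij/e$ for $\alpha=j/e$ and
zero otherwise. So we obtain the equations $\sum_i m_ix_{ij}=0$.

For the third statement consider the complexes of germs
$A^\bullet=\ker(df\wedge)$ and $B^\bullet=df\wedge\Omega^{\bullet-1}$, with differential $d$. Then
$\E_0=A/B$. By the first statement $H^1(\E_0)$ is spanned by the closed forms
$d(f^{j/e})\in A^1$, so the sequence
$$
0\to H^2(B)\to H^2(A)\to H^2(\E_0)\to0
$$
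is exact. The space $H^2(A)$ is the Brieskorn module of $f$. By the Poincar\'e lemma,
$d\eta\mapsto df\wedge\eta$ is an isomorphism $H^2(A)\to H^2(B)$, and its composition with the
first map of the sequence is by definition the operator $\p_t^{-1}$. So
$\p_t^{-1}$ is injective on $H^2(A)$, with cokernel $H^2(\E_0)$. By Theorem 1 of \cite{BS}, the
quotient of $H^2(A)$ by its $\p_t^{-1}$-torsion is a free module of rank $b_1(F)$ over the ring
$\C\{\!\{\p_t^{-1}\}\!\}$ of microdifferential operators. As the torsion is zero, the cokernel has dimension $b_1(F)$. $\square$

\section{Remarks and open questions.}

\begin{itemize}

\item For compact $X$, both $\HH^\bullet(X,\E)$ and $\Ext^\bullet_S(\OO_L,\OO_M)$ have Euler
characteristic $\sum(-1)^p\chi(X,\E^p)$. So the excess found in Section 3 is compensated in odd
degrees, and the intersection number does not detect it.

\item In the examples of Section 3 we have $\dim H^0(X,\E^4)\geq 8m^3$, while $\Ext^4$ is
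one dimensional. Hence the local-to-global Ext spectral sequence does not degenerate.
Its degeneration for smooth intersections in \cite{M1} therefore does not extend to singular ones.

\item For $m=1$ the variety $U$ of Section 3 is a moduli space of stable representations, of
dimension $(1,1)$, of the quiver with four arrows in one direction and two in the other. The function
$f$ is the trace of a quartic potential. So $X$ is a projective Donaldson--Thomas moduli space
for a quiver with potential.

\item If every nonzero stalk of $\E^p$ has depth at least $n-p$, the spectral sequence of local
cohomology shows that $\E[n]$ has no point costalks in negative degrees. The section $\xi$ of
Section 2 violates this depth condition. We do not know whether the condition, together with local triviality of
$f$ along a stratification, implies (A).

\item The ambient varieties in Section 3 are cotangent bundles. It would be interesting to find a
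counterexample to (B) inside a compact hyperk\"ahler manifold, or one with reduced intersection, and to
determine the least $n$ for which (B) fails.

\end{itemize}

\end{document}
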